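\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\p}{\partial}
\newcommand{\id}{\mathrm{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem*{add}{Addendum}
\newtheorem*{prop}{Proposition}
\newtheorem*{Claim}{Claim}
\theoremstyle{definition}
\newtheorem*{Rem}{Remark}

\title{Cellular Harmonic Maps from an Explicit Fold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

A homotopy equivalence between closed negatively curved manifolds is homotopic
to exactly one harmonic map, by Eells and Sampson \cite{ES}, Hartman \cite{Har}
and Al'ber \cite{A}. For surfaces this map is a diffeomorphism \cite{Sa},
\cite{SY1}. In high dimensions it need not be a diffeomorphism \cite{FJ2}, nor
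even one-to-one \cite{FJO}, and this can happen in the homotopy class of a
diffeomorphism \cite{FOR}. Farrell and Ontaneda \cite{FO1} proved that in each
dimension $m>10$ it can be a limit of diffeomorphisms, hence cellular, without
being a diffeomorphism. They conjectured the same for $m\geq 6$. In this paper we
give an elementary proof of their two theorems and both addenda. It works for
all $m\geq 6$, and on every closed oriented hyperbolic manifold of large enough
injectivity radius.

The only earlier proof known to us is that of \cite{FO1}, surveyed in
\cite{FO2}. It starts from the arithmetic manifolds and exotic PL structures of
\cite{FOR}, and it detects non-injectivity by the $C^\infty$-Hauptvermutung
\cite{SS}. A path of metrics is then found on a finite cover by pseudo-isotopy
theory \cite{FJ1}, \cite{I}. We use none of this, and we do not reprove the
auxiliary result of \cite{FO1} on exotic PL structures. We change a hyperbolic
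metric inside one ball and locate the harmonic map by the maximum principle,
closely enough to see that it reverses orientation somewhere.

Here is the mechanism. Let $n=m-1$ and $p=x_2+x_1x_3$. For $t,\delta>0$ the map
\[
x\mapsto \bigl(x_1,\ tp,\ t(\delta x_3-x_1p),\ x_4,\dots,x_n\bigr)
\]
is a diffeomorphism of $\R^n$, since it is composed of two shears and a diagonal
matrix. Extend it to an almost harmonic self-map of the upper half-space. At
height $y$ the number $\delta$ gets replaced by $\delta-y^2/n$, so the extension
folds at $y^2=n\delta$. For small $\delta$ this happens very near the boundary,
where the error of the approximation is smaller than the fold. The isotopy from
this diffeomorphism to the identity supplies the path of metrics.

The tools are borrowed. Approximate extensions with leading term
$(f(x),\,y|df|/\sqrt n)$ are due to Li and Tam \cite{LT}. Lemma \ref{L:max} is a
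form of the distance estimate of Schoen and Yau \cite{SY2} and J\"ager and Kaul
\cite{JK}; for its use with maps of small tension compare Hardt and Wolf
\cite{HW} and Yang \cite{Y}. Pinching by slow interpolation comes from Farrell
and Jones \cite{FJ2} and Ontaneda \cite{O}. Our polynomial was suggested by
Wood's counterexample \cite{W} to Lewy's theorem in higher dimensions, and the
Euclidean analogue of a folding extension is due to Laugesen \cite{La}. The
short deduction of Theorem \ref{T:1} from a path of metrics is the one in
\cite{FO1}.

\section{Main results}

We state the theorems of \cite{FO1}, with $m\geq6$ in place of $m>10$, and reduce
them to a Proposition. A metric is called \emph{$\epsilon$-pinched} if its
sectional curvatures lie in $(-1-\epsilon,-1+\epsilon)$. We may and do assume
that $0<\epsilon<1/2$.

\begin{thm}\label{T:1}
In each dimension $m\geq 6$ there are closed negatively curved Riemannian
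manifolds $M_1$, $M_2$ and a map $h:M_1\to M_2$ which is harmonic and cellular
but is not a diffeomorphism.
\end{thm}

\begin{add}
The map $h$ is the $C^\infty$ limit of a one-parameter family of diffeomorphisms.
Given $\epsilon$, we can make whichever of $M_1$, $M_2$ we please real hyperbolic
and the other $\epsilon$-pinched.
\end{add}

\begin{thm}\label{T:2}
Given $m\geq6$ and $\epsilon$, some closed orientable $m$-manifold $M$ carries a
smooth family of $\epsilon$-pinched metrics $\mu_s$, $s\in[0,1]$, with $\mu_1$
hyperbolic, such that neither of the harmonic maps $k:(M,\mu_0)\to(M,\mu_1)$ and
$l:(M,\mu_1)\to(M,\mu_0)$ homotopic to the identity is one-to-one.
\end{thm}

\begin{add}
Neither $k$ nor $l$ is cellular. The heat flows from the identity to $k$ and to
$l$ fail to be one-to-one at all sufficiently large times.
\end{add}

In \cite{FO1} the last Addendum rests on the Poincar\'e Conjecture, which plays
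no part here. All four statements follow from the next one.

\begin{prop}
Given $m\geq6$ and $\epsilon$, there is a number $L$ with the following property.
Every closed connected oriented hyperbolic $m$-manifold $(M,g)$ of injectivity
radius $>L$ carries a smooth family of $\epsilon$-pinched metrics $g_s$,
$s\in[0,1]$, with $g_0=g$, such that neither of the harmonic maps
$(M,g)\to(M,g_1)$ and $(M,g_1)\to(M,g)$ homotopic to the identity is a uniform
limit of homeomorphisms.
\end{prop}

We use three standard facts.
\begin{enumerate}[(A)]
\item For two negatively curved metrics $\gamma,\gamma'$ on a closed connected
manifold $M$, there is a unique harmonic map $(M,\gamma)\to(M,\gamma')$ homotopic
to the identity, and the heat flow starting at the identity converges to it
uniformly \cite{ES}, \cite{Har}, \cite{A}. It depends continuously on
$(\gamma,\gamma')$ in the $C^\infty$ topology \cite{Sa}, \cite{SY1}, \cite{EL}.
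\item In each dimension $m\geq 2$ there are closed oriented hyperbolic manifolds
of arbitrarily large injectivity radius. They are finite covers of Borel's
examples \cite{Bo}, whose fundamental groups are residually finite \cite{Ma}.
\item A map between closed manifolds of the same dimension $\geq5$ is cellular
exactly when it is a uniform limit of homeomorphisms \cite{Si}. (We need this
only to translate the word ``cellular''.)
\end{enumerate}

\begin{proof}[Proof of Theorems \ref{T:1} and \ref{T:2} and their Addenda]
By (B) there are $M$ and $g_s$ as in the Proposition. Put $\mu_s=g_{1-s}$. Then
$k$ and $l$ are not limits of homeomorphisms. A continuous one-to-one self-map of
$M$ is a homeomorphism, by invariance of domain. So Theorem \ref{T:2} and its
Addendum follow from (A) and (C).

Let $h_s:(M,g)\to(M,g_s)$ be the harmonic map homotopic to the identity. Then
$h_0=\id$, and $h_1$ is not a diffeomorphism. Diffeomorphisms form an open set in
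$C^\infty(M,M)$, so by (A) there is a least $s_0>0$ for which $h_{s_0}$ is not
one. The map $h=h_{s_0}$ is the limit of the diffeomorphisms $h_s$ as
$s\uparrow s_0$, and is therefore cellular. The same argument applies to the
harmonic maps $(M,g_s)\to(M,g)$. This proves Theorem \ref{T:1} and its Addendum.
\end{proof}

\section{Preliminary Lemmas}

We need three lemmas. The first bounds the distance from a harmonic map to an
almost harmonic one, and the other two construct the fold. We write $\tau(F)$ for
the tension field of $F$, and $\Delta=\operatorname{div}\nabla$.

\begin{lem}\label{L:max}
Let $X,Y$ be closed connected Riemannian manifolds, where $Y$ has curvature
$\leq-1/4$, and let $\sigma,\eta>0$. Let $F:X\to Y$ be a smooth map such that
each tangent space of $X$ contains a $2$-plane on which
$|dF(\xi)|\geq\sigma|\xi|$. Let $b\geq0$ be a smooth function on $X$ with
\[
|\tau(F)|+\Delta b<\tfrac12\sigma^2\tanh(\eta/2).
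\]
Then each harmonic map $h$ homotopic to $F$ satisfies $\dist(h,F)\leq b+\eta$.
\end{lem}

\begin{proof}
Lift a homotopy from $h$ to $F$ to the universal covers. The distance between the
two lifted maps descends to a function $D\geq\dist(h,F)$ on $X$, smooth where it
is positive. Suppose that $D-b$ has a maximum $>\eta$ at $z$. At this point
$D>\eta$ and $\Delta D\leq\Delta b$.

Consider the unit speed geodesic from the lift of $h(z)$ to the lift of $F(z)$.
The given $2$-plane contains a unit vector $e_1$ with $dF(e_1)$ normal to this
geodesic. Complete it to an orthonormal basis $(e_i)$ of $T_zX$. Let $J_i$ be the
normal part of the Jacobi field with end values $dh(e_i)$ and $dF(e_i)$. The
chain rule and the second variation of length give
\[
\Delta D+|\tau(F)|\ \geq\ \sum_i\int_0^D\bigl(|J_i'|^2+\tfrac14|J_i|^2\bigr).
\]
The function $q(s)=\frac12\tanh(s/2)$ satisfies $q'+q^2=\frac14$, so
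\[
|J_1'|^2+\tfrac14|J_1|^2=|J_1'-qJ_1|^2+(q|J_1|^2)'.
\]
Hence $\Delta b+|\tau(F)|\geq q(D)|J_1(D)|^2\geq q(\eta)\sigma^2$ at $z$, a
contradiction.
\end{proof}

From now on $n=m-1\geq5$, and $\bH=\R^n\times(0,\infty)$ has coordinates $(x,y)$
and the hyperbolic metric $g=(|dx|^2+dy^2)/y^2$. Put $o=(0,1)$ and
$\rho=(|x|^2+y^2)^{1/2}$, and let $\Delta_0$ be the Laplacian of $\R^n$. Fix a
smooth non-increasing function $\theta:\R\to[0,1]$ which is $1$ on $(-\infty,1]$
and $0$ on $[2,\infty)$.

For a smooth map $f:\R^n\to\R^n$ with $df$ nowhere zero, put
\[
c=\frac{|df|}{\sqrt n},\qquad w=\frac{\Delta_0f}{2n},
\]
where $|df|^2=\sum_i|\p_if|^2$. A calculation, given in the Appendix, shows that
the self-map $(Z,Y)=(f+y^2w,\ cy)$ of $\bH$ has tension field
\begin{equation}\label{E:tension}
\begin{aligned}
\tau^Z&=y^2\Bigl(y^2\Delta_0w-\frac2c\sum_i\p_ic\,(\p_if+y^2\p_iw)\Bigr),\\
\tau^Y&=y^3\Bigl(\Delta_0c+\frac1c\bigl(2\langle df,dw\rangle+y^2|dw|^2
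+4|w|^2-|dc|^2\bigr)\Bigr).
\end{aligned}
\end{equation}
The hyperbolic length of this vector is its Euclidean length divided by $cy$.
Note that it vanishes if $f$ is linear.

Call a smooth map $f$ \emph{admissible} if it is the identity outside a compact
set $K$ and changes only the coordinates $x_2$ and $x_3$. In that case
$c^2\geq(n-2)/n$, and we define $E_f:\bH\to\bH$ by
\[
E_f(x,y)=\theta(y)\bigl(f(x)+y^2w(x),\ c(x)y\bigr)+(1-\theta(y))\,(x,y).
\]
This map is the identity outside $K\times(0,2]$. By \eqref{E:tension} for $y<1$,
and by compactness for $1\leq y\leq2$,
\begin{equation}\label{E:crude}
|\tau(E_f)|\leq C_f\,y .
\end{equation}
One constant serves for all members of a smooth family $f_t$, $t\in[0,1]$, of
admissible maps with the same $K$. They need not be diffeomorphisms.

\begin{lem}\label{L:model}
There are admissible maps $f_t$, $t\in[0,1]$, supported in $\{|x|\leq2\}$, and
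positive constants $\rho_0$, $C$ independent of $t$, with the following
properties.
\begin{enumerate}[{\rm(a)}]
\item For $t>0$, the map $f_t$ is a diffeomorphism, smoothly isotopic to the
identity through admissible diffeomorphisms supported in $\{|x|\leq2\}$.
\item For $\rho<\rho_0$ we have, with $p=x_2+x_1x_3$,
\[
E_{f_t}(x,y)=\Bigl(x_1,\ tp,\ t\bigl[(t^{21}-\tfrac{y^2}{n})x_3-x_1p\bigr],\
x_4,\dots,x_n,\ c(x)y\Bigr),
\]
and $c^2=(n-2)/n+O(t^2)$.
\item $|\tau(E_{f_t})|\leq Cy\,(t^{12}+\rho^{6/5})$ on all of $\bH$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ and $B$ be the time-one maps of the vector fields
$\theta(|x|)x_1x_3\,\p_2$ and $-\theta(|x|)x_1x_2\,\p_3$. For $\lambda\in[0,1]$
let $D_i^\lambda$ multiply the coordinate $x_i$ by $1-(1-\lambda)\theta(|x|)$ and
fix the others. The new coordinate has $x_i$-derivative $\geq\lambda$, because
$\theta'\leq0$. So $D_i^\lambda$ is a diffeomorphism for $\lambda>0$, and
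$D_i^1=\id$. The maps
\[
f_t=B\circ D_2^{t}\circ D_3^{t^{22}}\circ A
\]
form a smooth family for $t\in[0,1]$ and satisfy (a). On a ball $|x|<\rho_0<1$
independent of $t$,
\[
f_t(x)=\bigl(x_1,\ tp,\ t(t^{21}x_3-x_1p),\ x_4,\dots,x_n\bigr).
\]
On this ball $w=(0,0,-tx_3/n,0,\dots,0)$ and
\[
nc^2=n-2+t^2\bigl(1+2x_1^2+x_3^2+(x_2+2x_1x_3)^2+(t^{21}-x_1^2)^2\bigr).
\]
This gives (b). It also shows that $\Delta_0w=0$, that $dc=O(t^2|x|)$, and that
$\Delta_0c$, $\langle df_t,dw\rangle$, $|dw|^2$ and $|w|^2$ are $O(t^2)$. By
\eqref{E:tension}, $|\tau(E_{f_t})|=O(t^2y\rho)$ for $\rho<\rho_0$. Now
$t^2\rho\leq t^{12}+\rho^{6/5}$, as one sees by comparing $\rho$ with $t^{10}$.
So (c) holds for $\rho<\rho_0$. For $\rho\geq\rho_0$ it follows from
\eqref{E:crude}.
\end{proof}

The next lemma says that the fold survives the error allowed by Lemma
\ref{L:max}. The symmetry $T$ in it lets us treat the two harmonic maps of the
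Proposition together. Isometries of $\R^n$ act on $\bH$ by fixing $y$.

\begin{lem}\label{L:fold}
There are a smooth isotopy of admissible diffeomorphisms $\phi_s$ from
$\phi_0=\id$ to $\phi_1=\phi$, supported in a compact set $K$, a smooth function
$b>0$ on $\bH$, and a closed ball $P\subset\bH$ such that:
\begin{enumerate}[{\rm(a)}]
\item $T\phi T=\phi^{-1}$ for some orientation-preserving isometric involution
$T$ of $\R^n$ with $T(K)=K$.
\item $|\tau(E_\phi)|+\Delta b\leq0$ and $|\nabla b|\leq3b$ on $\bH$, and $b$ is
bounded on $K\times(0,2]$.
\item No orientation-preserving topological embedding $u:P\to\bH$ satisfies
$\dist(u,E_\phi)\leq2b$ on $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $f_t$ and $C$ from Lemma \ref{L:model}, with $t>0$ to be chosen below. Put
\[
b=7Cy\,(t^{12}+\rho^{6/5}).
\]
Since $|\nabla y|=|\nabla\rho|=y\leq\rho$, we have $|\nabla b|\leq3b$. Also (see
the Appendix)
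\begin{equation}\label{E:barrier}
\Delta(y\rho^\alpha)=y\rho^\alpha\bigl(\alpha(\alpha+2)\,y^2/\rho^2-(n-1)\bigr).
\end{equation}
For $\alpha=0$ and $\alpha=6/5$ we have $\alpha(\alpha+2)\leq96/25$, while
$n-1\geq4$. Hence
\[
-\Delta b\geq\tfrac4{25}\,b\geq Cy\,(t^{12}+\rho^{6/5}).
\]

For $a>4$ let $T$ replace $(x_1,x_4)$ by $(a-x_1,-x_4)$, and put
\[
\phi=f_t\circ Tf_t^{-1}T .
\]
The two factors are supported in the disjoint closed balls of radius $2$ about
$0$ and $T(0)$. Let $K$ be their union. Then (a) holds, and Lemma
\ref{L:model}(a) provides $\phi_s$. Over the first ball $E_\phi=E_{f_t}$, so
$|\tau(E_\phi)|\leq-\Delta b$ there by Lemma \ref{L:model}(c). Over the second
ball $E_\phi=TE_{f_t^{-1}}T$, so \eqref{E:crude} holds there with a constant that
depends on $t$ but not on $a$, while $\rho\geq a-2$. Thus, whatever $t$ is, (b)
holds once $a$ is large.

It remains to choose $t$ so that (c) holds. Let $P_0$ be the closed Euclidean
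ball of radius $1/2$ about $o$. Put $r=t^{10}$ and $P=rP_0$. We magnify the
target by the orientation-preserving diffeomorphism
\[
N(Z,Y)=\Bigl(\frac{Z_1}r,\ \frac{Z_2}{tr},\ \frac{Z_3+Z_1Z_2}{tr^3},\
\frac{Z_4}r,\dots,\frac{Z_n}r,\ \frac Yr\Bigr).
\]
For small $t$ and $(x,y)\in P_0$, Lemma \ref{L:model}(b) gives
\[
NE_\phi(rx,ry)=\bigl(x_1,\ x_2+rx_1x_3,\ (t-y^2/n)x_3,\ x_4,\dots,x_n,\
c(rx)y\bigr).
\]
As $t\to0$ this converges uniformly on $P_0$ to
\[
\Lambda(x,y)=\bigl(x_1,\ x_2,\ -y^2x_3/n,\ x_4,\dots,x_n,\
y\sqrt{(n-2)/n}\,\bigr),
\]
an orientation-\emph{reversing} diffeomorphism of $\bH$.

Suppose $u:P\to\bH$ is continuous and $\dist(u,E_\phi)\leq2b$. On $P$ we have
$b=O(t^{22})$, and the last coordinate of $E_\phi$ is $O(t^{10})$. So the
Euclidean distance from $u$ to $E_\phi$ is $O(t^{32})$. On the Euclidean unit
ball $N$ has Lipschitz constant $O(t^{-31})$. Therefore $z\mapsto Nu(rz)$ is
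within $O(t)$ of $z\mapsto NE_\phi(rz)$ on $P_0$, with a constant independent of
$t$, $a$ and $u$. For small $t$, then, the map $z\mapsto Nu(rz)$ on $P_0$ has the
same degree over $\Lambda(o)$ as $\Lambda$ has, namely $-1$. An
orientation-preserving embedding would have degree $0$ or $1$.
\end{proof}

\section{Proof of the Proposition}

Fix the objects of Lemma \ref{L:fold}. The only remaining parameter is a large
number $R$. We first work in $\bH$.

\medskip\noindent\textbf{The metrics.}
Let $\chi(y)=\theta(R^{-1}\log(1/y))$. This function is $1$ for $y\geq e^{-R}$
and $0$ for $y\leq e^{-2R}$. Define
\[
\Phi_s(x,y)=\bigl(\phi_{s\theta(y)}(x),\,y\bigr),\qquad
g_s=\chi\,\Phi_s^*g+(1-\chi)\,g .
\]
Each $\Phi_s$ is a bi-Lipschitz diffeomorphism of $(\bH,g)$, independent of $R$.
We have $g_0=g$. The metric $g_s$ is hyperbolic for $y>e^{-R}$, and it equals $g$
outside the compact set $K_R=K\times[e^{-2R},2]$.

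\medskip\noindent\textbf{The almost harmonic maps.}
Let $\gamma$ and $\gamma'$ be the metrics of the domain and the target. The two
cases of the Proposition are handled together by setting
\[
(\gamma,\gamma',\Psi,\Psi')=(g,\ g_1,\ \id,\ \Phi_1)\quad\text{or}\quad
(g_1,\ g,\ T\Phi_1,\ T).
\]
In both cases $\Psi$ and $\Psi'$ preserve orientation and the coordinate $y$, and
\[
\gamma=\chi\,\Psi^*g+(1-\chi)g,\qquad \gamma'=\chi\,\Psi'^*g+(1-\chi)g .
\]
For $y\leq1$ we can write $\Psi=(\psi(x),y)$ and $\Psi'=(\psi'(x),y)$. Here
$\psi'=\phi\psi$; in the second case this is Lemma \ref{L:fold}(a). In the same
range $\gamma=(Q+dy^2)/y^2$ and $\gamma'=(Q'+dy^2)/y^2$, where
\[
Q=\chi\,\psi^*|dx|^2+(1-\chi)|dx|^2,\qquad
Q'=\chi\,\psi'^*|dx|^2+(1-\chi)|dx|^2 .
\]

Let $c$ and $w$ be the functions attached to $\phi$, and let $y_0=1/\max c\leq1$.
For $y\leq y_0$,
\[
\Psi'^{-1}E_\phi\Psi(x,y)
=\Bigl(\psi'^{-1}\bigl(\psi'x+y^2w(\psi x)\bigr),\ c(\psi x)y\Bigr)
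=\bigl(x+y^2v(x,y),\ c(\psi x)y\bigr),
\]
where $v$ is smooth up to $y=0$ and vanishes for $x\notin K$. Where $\chi=1$ we
have $n\,c(\psi x)^2=|d\phi_{\psi x}|^2=\tr_QQ'$. So, once $e^{-R}<y_0$, we get a
smooth map $F:(\bH,\gamma)\to(\bH,\gamma')$ by setting
\[
F(x,y)=\begin{cases}
\Psi'^{-1}E_\phi\Psi(x,y), & y\geq e^{-R},\\[4pt]
\Bigl(x+\chi\,y^2v,\ y\sqrt{\tfrac1n\tr_QQ'}\Bigr), & y\leq y_0 .
\end{cases}
\]
It is the identity outside $K_R$.

\begin{Claim}
In both cases the following hold.
\begin{enumerate}[{\rm(a)}]
\item As $R\to\infty$, the sectional curvatures of $g_s$ tend to $-1$, uniformly
on $\bH$ and in $s$.
\item There is a $\sigma>0$, independent of $R$, such that
$|dF(\xi)|_{\gamma'}\geq\sigma|\xi|_\gamma$ for all $\xi$ in the span of $\p_1$
and $\p_4$.
\item There are smooth compactly supported functions $b_R$ with
$0\leq b_R\leq b\circ\Psi$ such that $|\tau(F)|+\Delta_\gamma b_R\leq o(1)$,
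uniformly on $\bH$, as $R\to\infty$.
\end{enumerate}
\end{Claim}

\begin{proof}[Proof of the Claim]
Take sequences $R_j\to\infty$, $s_j\in[0,1]$, $x_j\in K$ and $y_j\to0$. After
passing to a subsequence, $s_j$, $x_j$ and $\chi(y_j)$ converge. We rescale by
the isometries $S_j(x,y)=(x_j+y_jx,\ y_jy)$ of $g$. The functions
\[
\chi(y_jy)=\theta\bigl(R_j^{-1}\log(1/y_j)-R_j^{-1}\log y\bigr)
\]
converge to a constant in $C^\infty$ on compact sets. So does the composition
with $S_j$ of any fixed function that is smooth up to $y=0$. Hence
$S_j^*g_{s_j}$ converges in the same sense to a metric $(Q_0+dy^2)/y^2$ with
$Q_0$ a constant inner product. A linear change of $x$ turns this metric into
$g$. Since $g_s$ is hyperbolic outside $K\times(0,e^{-R}]$, (a) follows.

In the same way $S_j^*\gamma$ and $S_j^*\gamma'$ converge to metrics given by
constant inner products $Q_\infty$ and $Q'_\infty$, and $S_j^{-1}FS_j$ converges
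to
\[
(x,y)\mapsto\Bigl(x,\ y\sqrt{\tfrac1n\tr_{Q_\infty}Q'_\infty}\Bigr).
\]
Use orthonormal coordinates for $Q_\infty$ in the domain and for $Q'_\infty$ in
the target. The limit map becomes $(f(x),\,y|df|/\sqrt n)$ with $f$ linear, which
is harmonic by \eqref{E:tension}. Thus
\begin{equation}\label{E:small}
|\tau(F)|\to0\quad\text{as $R\to\infty$ and $y\to0$, uniformly in $x$.}
\end{equation}

For (b), note that $F$ preserves the coordinates $x_1$ and $x_4$, that its last
coordinate is at most a constant times $y$, and that $\gamma$ and $\gamma'$ are
bi-Lipschitz to $g$. None of the constants depends on $R$.

For (c) we cut $b$ off. Let $\beta$ exceed the supremum of $b$ on
$K\times(0,2]$. Choose a smooth concave function $G$ on $[0,\infty)$ which is the
identity on $[0,\beta]$ and is eventually constant. Then $0\leq G(b)\leq b$. By
Lemma \ref{L:fold}(b), the function $G(b)$ and its gradient are bounded, and
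\[
\Delta G(b)\leq G'(b)\Delta b\leq-|\tau(E_\phi)| .
\]
Let $\zeta=\theta(3\dist(o,\cdot)/R)$. Since
$\Delta\dist(o,\cdot)=n\coth\dist(o,\cdot)$, both $|\nabla\zeta|$ and
$|\Delta\zeta|$ are $O(1/R)$. Put $b_R=(\zeta\,G(b))\circ\Psi$. Its support lies
in $\{y\geq e^{-2R/3}\}$, where $\gamma=\Psi^*g$. So
\[
\Delta_\gamma b_R\leq-\bigl(\zeta\,|\tau(E_\phi)|\bigr)\circ\Psi+O(1/R).
\]
At a point where $\zeta\circ\Psi=1$, both the point and its image under $F$ lie
in $\{y>e^{-R}\}$ if $R$ is large. There $|\tau(F)|=|\tau(E_\phi)|\circ\Psi$, and
(c) holds. At any other point, either $\tau(F)=0$ or the image of the point under
$\Psi$ lies in $K\times(0,2]$ at distance at least $R/3$ from $o$. In the latter
case $y$ is uniformly small for large $R$, and \eqref{E:small} applies. This
proves the Claim.
\end{proof}

\noindent\textbf{The closed manifold.}
Let $\eta=\frac12\min_Pb$. Let $W$ be a compact set whose interior contains $P$
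and the closed $(2\max_Pb)$-neighborhood of $E_\phi(P)$. By the Claim we can fix
$R$ so large that $W\subset\{y>e^{-R}\}$, that every $g_s$ is $\epsilon$-pinched,
and that in both cases
\[
|\tau(F)|+\Delta_\gamma b_R<\tfrac12\sigma^2\tanh(\eta/2).
\]
Choose $L$ so that the open hyperbolic ball $\Omega$ of radius $L$ about $o$
contains $K_R$, $F(K_R)$, $\Psi^{-1}(W)$, $\Psi'^{-1}(W)$ and the support of
$b_R$, again in both cases.

Let $(M,g)$ be as in the Proposition, and identify $\Omega$ with a ball in $M$.
Extend $g_s$ over $M$ by $g$, extend $F$ by the identity, and extend $b_R$ by
zero. Since $\Omega$ is convex, $F$ is homotopic to the identity. Lemma
\ref{L:max} shows that the harmonic map $h:(M,\gamma)\to(M,\gamma')$ homotopic to
the identity satisfies
\[
\dist_{\gamma'}(h,F)\leq b_R+\eta .
\]

Suppose that $h$ is a uniform limit of homeomorphisms. Then some homeomorphism
$h'$ is within $\eta$ of $h$ and homotopic to it. It preserves orientation, and
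on $\Psi^{-1}(P)$ we have
\[
\dist_{\gamma'}(h',F)\leq b\circ\Psi+2\eta\leq2b\circ\Psi,\qquad
F=\Psi'^{-1}E_\phi\Psi .
\]
Since $\Psi'$ is an isometry from $(\Psi'^{-1}(W),\gamma')$ to $(W,g)$, the map
$u=\Psi'h'\Psi^{-1}$ is defined on $P$ and satisfies $\dist(u,E_\phi)\leq2b$. It
is an orientation-preserving embedding, which contradicts Lemma \ref{L:fold}(c).
This proves the Proposition.\qed

\section*{Appendix}

Here we verify formulas \eqref{E:tension} and \eqref{E:barrier}. The Laplacian of
$\bH$ is
\[
\Delta=y^2(\Delta_0+\p_y^2)-(n-1)\,y\,\p_y .
\]

\noindent\textbf{The Tension Field.}
For a map $(Z,Y):\bH\to\bH$, the Christoffel symbols of the target give
\[
\tau^Z=\Delta Z-\frac{2\langle\nabla Y,\nabla Z\rangle}{Y},\qquad
\tau^Y=\Delta Y+\frac{|\nabla Z|^2-|\nabla Y|^2}{Y},
\]
where gradients and their inner products are hyperbolic. For $Z=f+y^2w$ and
$Y=cy$ we find
\begin{align*}
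\Delta Z&=y^2\bigl(\Delta_0f+y^2\Delta_0w+(4-2n)w\bigr),\\
\langle\nabla Y,\nabla Z\rangle/Y&=y^2\Bigl(c^{-1}\sum_i\p_ic\,\p_iZ+2w\Bigr),\\
\Delta Y&=y^3\Delta_0c-(n-1)cy,\\
|\nabla Z|^2-|\nabla Y|^2&=y^2\bigl(|df+y^2dw|^2+4y^2|w|^2-c^2-y^2|dc|^2\bigr).
\end{align*}
Substituting $\Delta_0f=2nw$ and $|df|^2=nc^2$ gives \eqref{E:tension}.

\medskip\noindent\textbf{The Barrier.}
For any smooth function $U$,
\[
\Delta(yU)=y\bigl(y^2(\Delta_0+\p_y^2)U+(3-n)\,y\,\p_yU-(n-1)U\bigr).
\]
If $U=\rho^\alpha$, then $(\Delta_0+\p_y^2)U=\alpha(\alpha+n-1)\rho^{\alpha-2}$
and $y\,\p_yU=\alpha y^2\rho^{\alpha-2}$. This gives \eqref{E:barrier}.

\end{document}
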